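# Greenberg's Conjecture and Galois Groups with One Relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of McCallum's theorem on Greenberg's pseudo-nullity conjecture for $\mathbb Q(\zeta_p)$, and we remove its hypothesis on units. McCallum derives that theorem from a general criterion for $\mathbb Z_p^r$-extensions of a field with one prime above $p$. We prove the criterion when this prime does not split in the extension, and under a regulator condition when it does. We do not prove it in the remaining case, and we show that the original argument has a gap when the prime splits. The proofs are calculations with cocycles of a one-relator group. For $\mathbb Q(\zeta_p)$ the regulator condition follows from the six exponentials theorem.

---

Fix an odd prime $p$, and write $A(F)$ for the $p$-primary part of the class group of a number field $F$. Let $K_\infty$ be a Galois extension of a number field $K$ with group $\Gamma\simeq\mathbb Z_p^r$. As $F$ runs through the finite extensions of $K$ in $K_\infty$, the groups $A(F)$ have an inverse limit $A$, which is a module over $\Lambda=\mathbb Z_p[[\Gamma]]$. This module is *pseudo-null* if its annihilator has height at least 2. Since $\Lambda$ is factorial, this means that no prime element of $\Lambda$ divides the annihilator.

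**Conjecture** (Greenberg [G2, Conjecture 3.5]). *If $K_\infty$ is the compositum of all $\mathbb Z_p$-extensions of $K$, then $A$ is pseudo-null.*

Theorem 1 of McCallum's paper [Mc] asserts the conjecture for $\mathbb Q(\zeta_p)$ under two hypotheses. The first is that $A(K)$ has order $p$. The second is that the local units modulo the closure of the global units have $p$-primary torsion of order $p$. We need only the first.

**Theorem 1.** *Greenberg's conjecture holds for $K=\mathbb Q(\zeta_p)$ whenever $A(K)$ has order $p$.*

McCallum's result is a special case of his main theorem [Mc, Theorem 26], whose hypotheses we now list. Let $\Omega$ be the maximal pro-$p$ extension of $K$ unramified outside $p$, and put $\mathcal G=\operatorname{Gal}(\Omega/K)$. Put $E_F=\mathcal O_F[1/p]^\times$, and let $N_\infty$ be generated over $K_\infty$ by the $p$-power roots of the elements of all the $E_F$.

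- **(H1)** $r\ge2$ and $\mu_{p^\infty}\subset K_\infty$.
- **(H2)** $K$ has a single prime $\mathfrak p$ above $p$.
- **(H3)** Leopoldt's conjecture holds for $K$.
- **(H4)** $H^2(\mathcal G,\mathbb Z/p)$ has dimension 1.
- **(H5)** $N_\infty$ contains the maximal abelian subextension of $\Omega/K$.

Under (H2), the fixed field $H$ of the decomposition group $\Gamma_{\mathfrak p}$ is an unramified abelian extension of $K$. Hence $G=\operatorname{Gal}(H/K)$ is finite. A choice of prime $\mathfrak P$ of $H$ above $\mathfrak p$ gives $H\subset K_{\mathfrak p}\subset C=\overline{\mathbb Q}_p$, and local reciprocity induces a linear map
$$\operatorname{rec}:E_H\otimes C\longrightarrow\Gamma\otimes_{\mathbb Z_p}C .$$
Call a character $\chi$ of $G$ *degenerate* if $\chi\ne1$ and $\operatorname{rec}$ maps the $\chi$-eigenspace into a line.

**Theorem 2.** *Assume* (H1)–(H5). *If a prime element $h\in\Lambda$ divides the annihilator of $A$, then $\chi(h)=0$ for some degenerate character $\chi$. Thus $A$ is pseudo-null if there is no degenerate character, and in particular if $\mathfrak p$ does not split in $K_\infty$.*

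This falls short of [Mc, Theorem 26], which asserts pseudo-nullity under (H1)–(H5) alone. We do not know whether that statement holds when degenerate characters exist. Its proof in [Mc] has a gap whenever $\mathfrak p$ splits, as we explain in Section 6. The gap also affects the original proof of Theorem 1, where $\mathfrak p$ always splits.

With a stronger transcendence theorem, the proof of Theorem 1 extends to CM fields. Write $A'(F)$ for the $p$-primary part of the class group of $\mathcal O_F[1/p]$.

**Theorem 3.** *Let $K$ be a CM field that contains $\mu_p$ and has a single prime above $p$. If $A'(K)$ is a nonzero cyclic group on which complex conjugation acts by $-1$, then Greenberg's conjecture holds for $K$.*

The argument has three steps. The group $\mathcal G$ has one relation, and a prime dividing the annihilator of $A$ gives a common factor $f$ of the derivatives of that relation (Section 1). Up to a twist, $f$ can vanish at a character of finite order only if the character is degenerate (Section 2). Kummer theory forces $f$ to have such a zero (Section 3). We do not need the local cohomology, the duality theorems for Iwasawa modules, or the study of universal norms that occupy most of [Mc].

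The use of the derivatives of the relations comes from Jannsen [J] and Nguyen Quang Do [Ng]. Extracting a common factor and testing it on $N_\infty$ is McCallum's idea [Mc, §5], and the role of capitulation goes back to Greenberg [G1]. McCallum and Sharifi [MS, §10] deduce the conjecture from the nonvanishing of a cup product modulo $p$, and Sharifi [Sh] uses such cup products to prove it for $\mathbb Q(\zeta_p)$ with $p<1000$. Our cup product is taken in characteristic zero, where it can be evaluated locally. Theorems of six exponentials type have been applied to similar regulators by Betina and Dimitrov [BD] and by Maksoud [Ma].

## 1. The Relation and the Ideal Class Group

In Sections 1–3 we assume (H1), (H2) and (H4). Then $\mu_p\subset K$, so $K$ has $r_2$ complex places and no real ones. Let $\kappa:\Gamma\to\mathbb Z_p^\times$ be the cyclotomic character. We extend characters of $\Gamma$ to ring homomorphisms on $\Lambda$. We write $*$ for the involution of $\Lambda$ with $\gamma^*=\kappa(\gamma)\gamma^{-1}$.

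For a finite extension $F$ of $K$ in $K_\infty$, put $G_F=\operatorname{Gal}(F/K)$, and let $H^i(F,\cdot)$ be the continuous cohomology of $\operatorname{Gal}(\Omega/F)$. Kummer theory gives the standard exact sequences [NSW, (8.3.11) and (10.4.8)]
$$0\to E_F/p^n\to H^1(F,\mu_{p^n})\to A'(F)[p^n]\to0,\tag{1}$$
$$0\to A'(F)/p^n\to H^2(F,\mu_{p^n})\to\bigoplus_{v\mid p}\mathbb Z/p^n\to\mathbb Z/p^n\to0.\tag{2}$$
In particular $H^1(F,\mathbb Z_p(1))=E_F\otimes\mathbb Z_p$. By (2) we have $H^2(K,\mu_p)=A'(K)/p$, so (H4) says exactly that $A'(K)$ is cyclic and nonzero. Then (1) gives
$$g:=\dim H^1(\mathcal G,\mathbb Z/p)=r_2+2 .$$
Hence $\mathcal G=\Phi/\mathcal R$, where $\Phi$ is the free pro-$p$ group on $x_1,\dots,x_g$ and $\mathcal R$ is the closed normal subgroup generated by one element $w$.

Let $B$ be a topological $\Lambda$-module, on which $\Phi$ acts through $\Gamma$. Let $d:\Phi\to\Lambda^g$ be the cocycle that sends $x_i$ to the $i$-th basis vector. A cocycle is determined by its values on the generators, so the cocycles $\Phi\to B$ are the maps
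$$c_b(z)=d(z)\cdot b,\qquad b\in B^g .$$
Put $\lambda=(\lambda_1,\dots,\lambda_g)=d(w)$. The restriction of $c_b$ to $\mathcal R$ is a $\Phi$-equivariant homomorphism, so it is determined by its value at $w$. Therefore
$$c_b\text{ is a cocycle of }\mathcal G\iff\lambda\cdot b=0.\tag{3}$$

**Lemma 4.** *If a prime element $h$ divides the annihilator of $A$, then $h^*$ divides every $\lambda_i$.*

*Proof.* Let $B$ be finite. Since $H^2(\Phi,B)=0$, transgression identifies $H^2(\mathcal G,B)$ with $\operatorname{Hom}_\Phi(\mathcal R,B)$ modulo the restrictions of the $c_b$. Given $\varphi\in\operatorname{Hom}_\Phi(\mathcal R,B)$, let $b$ have $i$-th entry $\varphi(w)$ and all other entries zero. Then $c_b$ restricts to $\lambda_i\varphi$. So $\lambda_i$, acting on the coefficients, kills $H^2(\mathcal G,B)$.

Take $B=\mathbb Z[G_F]\otimes\mu_{p^n}$. Shapiro's lemma identifies $H^2(\mathcal G,B)$ with $H^2(F,\mu_{p^n})$, and it turns the action of $\gamma$ on the coefficients into the Galois action of $\gamma^*$. By (2), $\lambda_i^*$ kills every $A'(F)$.

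The kernel of $A(F)\to A'(F)$ comes from the primes above $p$, and these are fixed by $\Gamma_{\mathfrak p}$. Thus $(\gamma-1)\lambda_i^*$ kills $A$ for all $\gamma\in\Gamma_{\mathfrak p}$. Since $\Gamma_{\mathfrak p}$ is open, the elements $\gamma-1$ generate an ideal of height $r\ge2$, so $h$ does not divide all of them. Hence $h$ divides $\lambda_i^*$. ∎

## 2. Zeros at Characters of Finite Order

**Lemma 5.** *Let $\chi$ be a character of $\Gamma$ of finite order, and put $\rho=\kappa\chi^{-1}$.*

(a) *If $\rho(\lambda)=0$, then $\chi$ is a nontrivial character of $G$.*

(b) *If $f$ divides every $\lambda_i$ and $\rho(f)=0$, then $\chi$ is degenerate.*

*Proof.* (a) Let $L=\mathbb Q_p(\chi)$, and let $V$ be the line over $L$ on which $\Gamma$ acts by $\rho$. By (3), every $b\in V^g$ defines a cocycle of $\mathcal G$. As $\rho\neq1$, it follows that $\dim H^1(\mathcal G,V)=g-1=r_2+1$.

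Choose $F$ so that $\chi$ factors through $G_F$. Restriction identifies $H^1(\mathcal G,V)$ with the $\chi$-eigenspace of $E_F\otimes L$. Dirichlet's unit theorem gives
$$(E_F\otimes L)\oplus L\simeq L[G_F]^{r_2}\oplus L[G_F/G_{F,\mathfrak p}],$$
where $G_{F,\mathfrak p}$ is the decomposition group. So the eigenspace has dimension $r_2+1$ if $\chi$ is a nontrivial character of $G$, and dimension $r_2$ otherwise.

(b) By (a) we may take $F=H$. For $\psi\in\operatorname{Hom}(\Gamma,L)$, consider the character
$$\rho_\psi=\rho\,(1+\varepsilon\psi):\Gamma\to\bigl(L[\varepsilon]/(\varepsilon^2)\bigr)^\times .$$
Since $\rho(f)=0$, the value $\rho_\psi(f)$ is $\varepsilon$ times a linear form in $\psi$. Let $\psi$ lie in the kernel of this form. Then $\rho_\psi(\lambda)=0$, so by (3) every cocycle of $\mathcal G$ for $\rho$ lifts to a cocycle for $\rho_\psi$. The obstruction to lifting a class $u$ is $\psi\cup u$. Hence $\psi\cup u=0$ for every $u$ in the $\chi$-eigenspace of $E_H\otimes L$.

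Now restrict to the absolute Galois group of $K_{\mathfrak p}$, on which $\chi$ is trivial. By local class field theory, the invariant of $\psi\cup u$ there is $\pm\psi(\operatorname{rec}u)$ [Se2, XIV, §1]. So the image of the eigenspace under $\operatorname{rec}$ is killed by a subspace of $\operatorname{Hom}(\Gamma,L)$ of codimension at most 1. It therefore lies in a line. ∎

## 3. A Criterion for the Existence of a Zero

**Proposition 6.** *Suppose that for some integer $t$,*

(i) $\kappa^t(\lambda)\ne0$, *and*

(ii) *every cocycle $\mathcal G\to\mathbb Q_p/\mathbb Z_p(t)$ vanishes on $\operatorname{Gal}(\Omega/N_\infty)$.*

*If a prime element $h$ divides the annihilator of $A$, then $\chi(h)=0$ for some degenerate character $\chi$.*

*Proof.* Put $f=h^*$. By Lemma 4 we have $\lambda=f\eta$ with $\eta\in\Lambda^g$. Since $\chi(h)=(\kappa\chi^{-1})(f)$, Lemma 5(b) reduces us to finding a character $\chi$ of finite order with $(\kappa\chi^{-1})(f)=0$. Suppose that there is none. Then $f$ acts injectively on $\mathbb Z_p[G_F](1)$ for every $F$.

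Applying (3) to the coboundary $z\mapsto z-1\in\Lambda$ gives $\sum\lambda_i(x_i-1)=0$. Hence $\sum\eta_i(x_i-1)=0$. For $\Phi_\infty=\ker(\Phi\to\Gamma)$ there is the standard exact sequence [NSW, §5.6]
$$\Phi_\infty\xrightarrow{\ d\ }\Lambda^g\xrightarrow{\ (x_i-1)_i\ }\Lambda .$$
So $\eta=d(y)$ for some $y\in\Phi_\infty$. Every cocycle $c_b$ of $\mathcal G$ then satisfies
$$c_b(y)=\eta\cdot b,\qquad f\,c_b(y)=\lambda\cdot b=0.\tag{4}$$

It follows that every cocycle $\mathcal G\to\mathbb Z_p[G_F](1)$ vanishes at $y$. By Shapiro's lemma, every class in $H^1(F,\mathbb Z_p(1))$ is represented by a coordinate of the restriction of such a cocycle. Coboundaries also vanish at $y$, because $y$ fixes $K_\infty$. Thus the Kummer cocycle of each $u\in E_F$ vanishes at $y$. In other words, $y$ fixes $N_\infty$.

Finally, take $B=\mathbb Q_p/\mathbb Z_p(t)$. By (i) we have $\kappa^t(\eta)\ne0$, so there is a $b\in B^g$ for which $\eta\cdot b$ has order exactly $p$. As $f$ is not a unit, $p$ divides $\kappa^t(f)$, and so $\lambda\cdot b=0$. By (3) and (4), $c_b$ is a cocycle of $\mathcal G$ with $c_b(y)\ne0$. This contradicts (ii). ∎

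## 4. Units of the Hilbert Class Field

This section is not needed for Theorem 2. Here $K$ is as in Theorem 3, and $K_\infty$ is the compositum of its $\mathbb Z_p$-extensions. Since $r\ge r_2+1\ge2$, hypotheses (H1), (H2) and (H4) hold.

**Lemma 7.** *We have $G=A'(K)$, and conditions* (i) *and* (ii) *of Proposition 6 hold for $t=1$.*

*Proof.* Let $T$ be the torsion subgroup of $\mathcal G^{\rm ab}$, so that $\Gamma=\mathcal G^{\rm ab}/T$. The dual of $T[p]$ is $H^1(\mathcal G,\mathbb Q_p/\mathbb Z_p)/p$. This embeds in $H^2(\mathcal G,\mathbb Z/p)=(A'(K)/p)(-1)$, on which complex conjugation acts trivially. So conjugation acts by $+1$ on $T$ and by $-1$ on $A'(K)$, and the map $T\to A'(K)$ is zero. Hence the class field of $A'(K)$ lies in $K_\infty$ and equals $H$.

Condition (i) is Lemma 5(a) with $\chi=1$.

For (ii), note that the class field of $A'(H)$ is a Galois $p$-extension of $K$ whose group has cyclic abelianization $A'(K)$. That group is therefore cyclic, and so $A'(H)=0$. A class in $H^1(K,\mu_{p^n})$ is the Kummer class of some $\alpha\in K^\times$ with $\alpha\mathcal O_K[1/p]=\mathfrak a^{p^n}$. The ideal $\mathfrak a$ becomes principal in $H$. Hence $\alpha\in E_H\cdot H^{\times p^n}$, and $\alpha^{1/p^n}\in N_\infty$. ∎

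It remains to exclude degenerate characters. Let $j$ be the automorphism of $K_{\mathfrak p}$ induced by complex conjugation on $K$. It preserves $H$, and conjugation by $j$ inverts $G$. Let $\mathrm N$ be the norm from $K_{\mathfrak p}$ to $\mathbb Q_p$, and let $\log$ be the $p$-adic logarithm with $\log p=0$. We write multiplicative groups additively, and we let $e_\chi\in C[G]$ be the idempotent of $\chi$.

For each $\mathbb Q_p$-automorphism $\delta$ of $K_{\mathfrak p}$, the homomorphisms $\log\circ\,\mathrm N$ and $\log\circ\,\delta(1-j)$ on $K_{\mathfrak p}^\times$ kill $E_K$. Indeed, for $u\in E_K$ the norm is $\pm$ a power of $p$, and $u/\bar u$ is a root of unity. By class field theory, these homomorphisms have the form $\psi\circ\operatorname{rec}$ with $\psi\in\operatorname{Hom}(\Gamma,C)$. Consequently, if $\chi$ is degenerate, then the functions
$$u\mapsto\log(\mathrm Ne_\chi u),\qquad u\mapsto\log\bigl(\delta(1-j)e_\chi u\bigr)\tag{5}$$
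on $E_H\otimes C$ span a space of dimension at most 1. All maps here are extended $C$-linearly.

We use the classical $p$-adic six exponentials theorem [Se1]: *let $a_1,a_2\in C$ be linearly independent over $\mathbb Q$, and likewise $b_1,b_2,b_3\in C$. If the six series $\exp(a_ib_k)$ converge, then at least one of their values is transcendental.*

**Lemma 8.** *If $K=\mathbb Q(\zeta_p)$ and $G$ has order $p$, then no character is degenerate.*

*Proof.* Here $\operatorname{Gal}(H/\mathbb Q)=G\rtimes\Delta$, where $\Delta=\operatorname{Gal}(K_{\mathfrak p}/\mathbb Q_p)$. Let $\sigma$ generate $G$, and let $U\subset\mathcal O_H^\times\otimes\mathbb Q$ be the kernel of the norm to $K$. The logarithm is injective on $U$. The units of the degree $p$ field $H^\Delta$ have norm $\pm1$ to $K$. Since 3 and 5 are regular, this gives
$$\dim U^\Delta\ge(p-1)/2\ge3 .$$
Suppose that $\chi$ is degenerate.

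*Step 1: the map $R(u)=\operatorname{rec}(e_\chi u)$ is injective on $U$.* Up to scalars, the only $\mathbb Q_p$-linear relation among the $p$-th roots of unity is that their sum is zero. So if $R(u)=0$, then the elements $\operatorname{rec}(\sigma^iu)$ of $\Gamma\otimes\mathbb Q_p$ are all equal. Their sum is zero, so they all vanish. Then $\log((1-j)\sigma^iu)=0$ for all $i$, so $j$ fixes both $u$ and $\sigma u$. As $j\sigma=\sigma^{-1}j$, it follows that $G$ fixes $u$. Hence $u=0$.

*Step 2: $\Delta$ acts faithfully on $G$.* Suppose that $\delta\in\Delta$ commutes with $G$. Then $R$ commutes with $\delta$. The image of $R$ lies in a line, and this line contains $R(U^\Delta)\ne0$, so $\delta$ fixes it pointwise. By Step 1, $\delta$ acts trivially on $U$.

Thus $(\delta-1)(\sigma-1)$ kills $\mathcal O_H^\times\otimes\mathbb Q$. By Dirichlet's theorem, it also kills the permutation module on the infinite places of $H$. The group $G\times\langle\delta\rangle$ permutes these places freely, because every complex conjugation inverts $G$. Hence $\delta=1$.

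*Step 3: six exponentials.* By Step 2, $\Delta$ permutes the nontrivial characters of $G$ simply transitively. For $u\in U^\Delta$ we therefore have
$$\mathrm Ne_\chi u=\sum_{\theta\ne1}e_\theta u=u,\qquad\delta(1-j)e_\chi u=(e_\theta-e_{\theta^{-1}})u,$$
where in the second formula $\theta$ runs through all nontrivial characters as $\delta$ varies. Also
$$\sigma-\sigma^{-1}=\sum_{\theta\neq1}\theta(\sigma)(e_\theta-e_{\theta^{-1}}).$$
Since the functions (5) span at most a line, there is an $a\in C$ with
$$\log\bigl((\sigma-\sigma^{-1})u\bigr)=a\log u\qquad\text{for all }u\in U^\Delta .$$

Choose three independent units $u_k$ of $H^\Delta$, raised to powers for which the exponentials converge. The six exponentials theorem, applied to $1,a$ and the $\log u_k$, shows that $a\in\mathbb Q$. Then $(\sigma-\sigma^{-1})u=au$ on $U^\Delta$. But the eigenvalues of $\sigma-\sigma^{-1}$ on $U$ are of the form $\zeta-\zeta^{-1}$ with $\zeta$ a primitive $p$-th root of unity, and none of these is rational. ∎

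The next lemma is used only for Theorem 3. It rests on two deeper theorems about $p$-adic logarithms of algebraic numbers, both recalled in [Ma, §2].

- Brumer [Br]: *logarithms that are linearly independent over $\mathbb Q$ are linearly independent over $\overline{\mathbb Q}$.*
- Roy [R, Corollary 2]: *a $3\times2$ matrix of $\overline{\mathbb Q}$-linear combinations of logarithms has rank 2 if its rows, and also its columns, are linearly independent over $\overline{\mathbb Q}$.*

**Lemma 9.** *For any $K$ as in Theorem 3, no character is degenerate.*

*Proof.* Let $\chi\ne1$ be a character of $G$, and let $W$ be the $\chi$-eigenspace of $E_H\otimes\overline{\mathbb Q}$. Since $A'(K)\ne0$, we have $K\ne\mathbb Q(\mu_3)$, so $\dim W=r_2+1\ge3$.

Let $M$ be the Galois closure of $H$ over $\mathbb Q$. By Brumer's theorem, the kernel of $\log$ on $M^\times\otimes\overline{\mathbb Q}$ is spanned by $p$. So $\log$ is injective on the kernel of the norm to $\mathbb Q$. That kernel contains $W$ and is Galois stable, so it contains $\mathrm NW$ and $(1-j)W$.

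The map $1-j$ is injective on $W$, because $jW$ is the eigenspace for $\chi^{-1}\ne\chi$. The valuation of $C$ vanishes on $(1-j)W$. It does not vanish on $\mathrm Nu_1$, where $u_1=e_\chi\pi$ and $\pi$ generates a positive power of $\mathfrak P$.

Extend $u_1$ to independent elements $u_1,u_2,u_3$ of $W$. The matrix with rows $\bigl(\log\mathrm Nu_k,\ \log(1-j)u_k\bigr)$ then has independent rows and independent columns over $\overline{\mathbb Q}$. By Roy's theorem it has rank 2. So the functions (5) span at least a plane, and $\chi$ is not degenerate. ∎

## 5. The Main Theorem

*Proof of Theorem 2.* We apply Proposition 6 with $t=0$. The group $\mathcal G^{\rm ab}$ is the quotient of $\mathbb Z_p^g$ by the span of the vector $\kappa^0(\lambda)$. By (H3) it has rank $r_2+1=g-1$, which gives (i). The cocycles $\mathcal G\to\mathbb Q_p/\mathbb Z_p$ are the characters of $\mathcal G^{\rm ab}$, so (ii) is (H5). ∎

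*Proof of Theorem 1.* The prime $\mathfrak p$ is principal, so $A'(K)=A(K)$. By Kummer's theorem, if $p$ divides the class number of the real subfield, then it also divides the relative class number [W, Theorem 5.34]. As $A(K)$ has order $p$, complex conjugation must act on it by $-1$. So Section 4 applies. By Lemma 7 and Proposition 6, a prime dividing the annihilator of $A$ would produce a degenerate character. By Lemma 8 there is none. ∎

*Proof of Theorem 3.* Combine Lemma 7, Proposition 6 and Lemma 9. ∎

## 6. The Split Case in McCallum's Argument

Nothing above depends on this section. We follow the arXiv version of [Mc] and the notation of its §2. There $X'=\varprojlim A'(F)$, and $X'_n$ is the group $A'$ of the fixed field of $\Gamma^{p^n}$.

Theorem 8 of [Mc] asserts that a natural map from the local cohomology group $D=\varinjlim H^r(\mathbf x_n,X')$ to $\varinjlim X'_n$ is an isomorphism. Its injectivity is used to prove that $\operatorname{Gal}(N_\infty/K_\infty)$ is $\Lambda$-torsion-free [Mc, Theorem 3], and Theorems 26 and 1 of [Mc] depend on this. If $\mathfrak p$ does not split, then $X'/\omega_nX'=X'_n$ is finite and the assertion is correct.

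In general, the proof considers the composite
$$H^r(\mathbf x_n,X')\to X'/\omega_nX'\to X'_n\to X'/\nu_{n,n_0}X'.\tag{6}$$
It observes that the two ends have isomorphic direct limits, and infers injectivity. But that isomorphism is not induced by (6). It comes from a map of Koszul complexes in the opposite direction, which induces the map
$$X'/\nu_{n,n_0}X'\to X'/\omega_nX',\qquad x\mapsto\xi x,\qquad\xi=\prod_i\omega_{n_0}(T_i).$$
When both limits are identified with $D$, the limit of (6) is therefore multiplication by $\xi$. Every element of $D$ is killed by a power of the maximal ideal of $\Lambda$. So the limit of (6) is injective only if $D=0$, that is, only if $X'$ is already pseudo-null.

Lai and Tan [LT], and more recently Kataoka [Ka], compare the direct and inverse limits of the class groups in general. They obtain a pseudo-isomorphism, which does not supply the injectivity needed here.

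Splitting can make the torsion-freeness fail when $r=1$, a case included in [Mc, Theorem 3]. Take $p=3$, and let $k$ be the cubic subfield of $\mathbb Q(\zeta_{61})$. The prime 3 splits in $k$, because $3\equiv4^3\pmod{61}$. Put $F=k(\zeta_9)$, and let $K$ be a cubic extension of $\mathbb Q(\zeta_3)$ in $F$ other than $k(\zeta_3)$ and $\mathbb Q(\zeta_9)$. Then $K$ has one prime above 3, and this prime splits in $F=K(\zeta_9)$.

For $K_\infty=K(\mu_{3^\infty})$, the module $\operatorname{Gal}(N_\infty/K_\infty)$ has $\Lambda$-rank at most $r_2=3$. If it were torsion-free, it would have finite index in a free module. Any quotient on which $\operatorname{Gal}(K_\infty/F)$ acts by $\kappa$ would then have $\mathbb Z_3$-rank at most 9. However, $E_F$ has rank $9+3-1=11$, and the $3$-power roots of its elements give such a quotient of rank 11.
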